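\documentclass[12pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{exs}{Examples}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\keywords{K-theory, periodic cyclic homology, quantum cluster algebras, generalized Weyl algebras}
\subjclass[2020]{Primary 13F60; Secondary 16E20, 19D55}

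\title{K-theory of quantum cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Grothendieck group, the algebraic $K$-theory with finite coefficients, the topological $K$-theory and the periodic cyclic homology of all complex quantum cluster algebras with sink-recurrent quiver. For every $q\neq 0$, root of unity or not, they agree with those of the classical cluster variety. If the exchange matrix has really full rank, then over any field all finitely generated projective modules are stably free. In particular, both results hold for quantized braid varieties, open Richardson varieties and open positroid varieties, and the first holds for localized skein algebras of unpunctured surfaces with at least two marked points.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

In \cite{BZ}, Berenstein and Zelevinsky attached to an exchange matrix of full rank and a compatible skew form a quantum cluster algebra $A$ and an upper quantum cluster algebra $U\supseteq A$ over $\ZZ[q^{\pm 1/2}]$. We always invert the frozen variables. Giving $q^{1/2}$ a nonzero value in a field $\kk$ produces algebras $A_q$ and $U_q$, which deform the ring of functions on a cluster variety $\mathcal X$. Two problems arise. The first is the stable form of Serre's problem: are the finitely generated projective modules stably free? The second is whether the $K$-theory and the periodic cyclic homology of $A_q$ are those of $\mathcal X$. Periodic cyclic homology is rigid under formal deformations \cite{Ge}, but this says nothing about a numerical value of $q$.

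On the commutative side much is known. Lam and Speyer studied the cohomology of locally acyclic cluster varieties \cite{LS}. Levinson and Purbhoo proved that open Richardson varieties in the Grassmannian have trivial class group \cite{LP}. Hlavinka proved that the Chow groups of positive codimension vanish for all sink-recurrent cluster varieties of really full rank \cite{Hl}, which answers the first question for these varieties at $q=1$. Even there, stably free modules need not be free \cite{LL1}. On the quantum side, Muller described the freezing of variables as an Ore localization and used it to prove equalities $A=U$ \cite{Mu2}; the sink-recurrent case is treated in \cite[Section 4]{LL2}. We know of no earlier computation of the $K$-theory of these quantum algebras beyond quantum tori and algebras of small rank.

The quiver of a seed has the mutable indices as its vertices. A vertex $s$ is \emph{extremal} if it is a sink or a source, and $N(s)$ denotes its set of neighbours.

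\begin{defn}\label{classes}
The \emph{sink-generated} quivers form the smallest class that contains the empty quiver, is closed under mutation, and contains $Q$ whenever it contains $Q-s$ for some extremal vertex $s$. The \emph{sink-recurrent} quivers are defined in the same way, except that both $Q-s$ and $Q-s-N(s)$ are required to lie in the class.
\end{defn}

Here a quiver carries the entries of its skew-symmetrizable matrix, so that mutation makes sense. The first class is the class $\mathcal P'$ of \cite{BM}. The second is that of \cite{GLSBS, GLSB}, with sources allowed as well as sinks. It is contained in the first, and it contains the acyclic quivers and the quivers of all braid varieties.

In this article we solve both problems for sink-recurrent quivers and all $q$. Let $\nu$ be the order of the torsion subgroup of the cokernel of the exchange matrix, so that really full rank means $\nu=1$. The results are as follows.

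\begin{center}\small
\begin{tabular}{|l|p{4.1cm}|p{5.7cm}|l|}
\hline
Quiver & Conditions & Results & \\ \hline
sink-generated & $\nu\in\kk^\times$ & $U_q$ noetherian, $\operatorname{gl.dim}U_q<\infty$ & Prop \ref{regular}\\ \hline
sink-generated & $\nu=1$ & $K_0(U_q)=\ZZ$ & Thm \ref{serre}\\ \hline
sink-recurrent & $\kk$ algebraically closed, $\nu\in\kk^\times$ & $K_0(A_q)\cong K_0(\mathcal X)$,\newline $K_*(A_q;\ZZ/n)\cong K_*(\mathcal X;\ZZ/n)$ & Thm \ref{main}\\ \hline
sink-recurrent & $\kk=\CC$ & $\Ktop_i(A_q)\cong KU^{-i}(\mathcal X(\CC))$,\newline $HP_i(A_q)\cong\bigoplus_j H^{i+2j}(\mathcal X(\CC);\CC)$ & Thm \ref{main}\\ \hline
\end{tabular}
\end{center}

The main result is Theorem \ref{main}. Its first ingredient is an exact triangle
\begin{equation}\label{introtriangle}
E(\bar D)\to E(U)\to E(U^s)\to \Sigma E(\bar D),
\end{equation}
valid for every homotopy invariant localizing functor $E$ and after every specialization. Here $U^s$ is obtained by freezing an extremal vertex $s$, and $\bar D$ is a central quotient of an upper quantum cluster algebra with quiver $Q-s-N(s)$. For $q=1$ this is the Gysin triangle of the divisor $X_s=0$, which underlies the deletion-contraction recursions of \cite{LS, GLSB, Hl}. For other $q$ the variable $X_s$ is in general not normal, and there is no quotient ring to play the role of the divisor. We show instead that the $X_s$-torsion complexes live on a generalized Weyl algebra, and that they are generated by an object whose endomorphism algebra is nonnegatively graded with $\bar D$ in degree zero.

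Replacing d\'evissage by the contraction of a graded endomorphism algebra is an idea of Tabuada and Van den Bergh \cite{TV}. For generalized Weyl algebras over $\CC[h]$, the group $K_0$ was computed by Hodges in the case of finite global dimension \cite{Ho}, and an exact triangle in bivariant $K$-theory was obtained by Guti\'errez and Valqui \cite{GV}.

The second ingredient is to let $q$ vary over the ring $\kk[q^{\QQ}]$, whose $K$-theory differs from that of $\kk$ only by rational vector spaces. The triangle \eqref{introtriangle} propagates this property to the whole family of algebras, and we then compare two of its fibres.

Finite coefficients cannot be omitted in positive degrees (Remark \ref{sharp}). We do not treat arbitrary locally acyclic seeds, nor frozen variables that are not inverted.

Section \ref{basic} collects what we need on localizing invariants and proves the graded d\'evissage. Section \ref{gwa} concerns the regularity of certain generalized Weyl algebras. In Section \ref{qca} we describe a quantum cluster algebra near an extremal vertex. Section \ref{computations} contains the triangle, the two theorems and the examples.

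\section{Basic results on localizing invariants}\label{basic}

Throughout, $\kk$ is a field. Modules are right modules unless stated otherwise.

\subsection{Regular rings}

We call a ring \emph{regular} if it is left and right noetherian and has finite global dimension. Ore localizations of regular rings are regular, and so are Ore extensions $B[x;\sigma,\delta]$ and skew Laurent extensions $B[x^{\pm1};\sigma]$, where $\sigma$ is an automorphism \cite[Chapters 1, 2 and 7]{MR}. If $B$ is regular, then $K_0(B)$ surjects onto the $K_0$ of any Ore localization, and extension of scalars gives
\begin{equation}\label{K0laurent}
K_0(B[x^{\pm1};\sigma])\cong\coker\big(1-\sigma_*:K_0(B)\to K_0(B)\big);
\end{equation}
see \cite[Sections 5 and 6]{Qu}.

\begin{lem}\label{descent}\
\begin{enumerate}
\item If $B[x^{\pm1};\sigma]$ is regular, then $B$ is regular.
\item Let $S$ be a regular $\ZZ$-graded $\kk$-algebra and $z$ a central homogeneous unit whose degree is invertible in $\kk$. Then $S/(z-1)$ is regular.
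\end{enumerate}
\end{lem}

\begin{proof}
(1) The ring $S=B[x^{\pm1};\sigma]$ is free over $B$ on both sides and contains $B$ as a direct summand of bimodules. Hence one-sided ideals of $B$ are determined by their extensions to $S$. Moreover a $B$-module $M$ is a summand of $M\otimes_BS$, whose projective dimension over $B$ is at most $\operatorname{gl.dim}S$.

(2) Replacing $z$ by $z^{-1}$, we may assume that its degree $n$ is positive. Put $S'=S[w]/(w^n-z)$, with $w$ central of degree $1$. It is free of finite rank over $S$, so it is noetherian. The extension $\kk[z^{\pm1}]\subseteq\kk[w^{\pm1}]$ is separable, so every $S'$-module $M$ is a summand of $M\otimes_SS'$. Thus $S'$ is regular. Now $S'=S'_0[w^{\pm1}]$ and $S'_0\cong S'/(w-1)=S/(z-1)$, and (1) applies.
\end{proof}

\subsection{Homotopy invariant localizing functors}

\begin{defn}
A functor $E$ from small dg categories over $\kk$ to spectra is a \emph{homotopy invariant localizing functor} if it inverts Morita equivalences, sends exact sequences of dg categories to exact triangles, and inverts all the inclusions $\mathcal A\to\mathcal A\otimes\kk[t]$. For a dg algebra $B$ we write $E(B)=E(\Perf B)$.
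\end{defn}

\begin{exs}\
\begin{enumerate}
\item Homotopy $K$-theory $KH$ \cite{We, TV}. It commutes with filtered colimits. On regular rings it agrees with Quillen's $K$-theory and vanishes in negative degrees.
\item Periodic cyclic homology $HP$, when $\kk$ has characteristic zero \cite{Ke, TV}.
\item Blanc's topological $K$-theory $\Ktop$, when $\kk=\CC$. By \cite[Theorem 1.1]{Bl} it is localizing and commutes with filtered colimits, one has $\Ktop_i(\Perf Y)\cong KU^{-i}(Y(\CC))$ for separated schemes $Y$ of finite type, and there is a natural Chern character $\Ktop\to HP$ extending the classical one. It is homotopy invariant because it is built from the topological realization of the presheaf $K(\mathcal A\otimes-)$, and realization inverts $\mathbb A^1$-homotopy equivalences.
\end{enumerate}
\end{exs}

From now on $E$ denotes any homotopy invariant localizing functor. The next lemma is the usual homotopy of Swan and Weibel.

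\begin{lem}\label{graded}
If a dg algebra $\mcE=\bigoplus_{j\geq0}\mcE_j$ has an additional nonnegative grading, preserved by the differential, then $E(\mcE_0)\to E(\mcE)$ is an equivalence.
\end{lem}

\begin{proof}
Send $a\in\mcE_j$ to $at^j\in\mcE[t]$. Evaluation at $t=1$ gives the identity, and evaluation at $t=0$ gives the projection onto $\mcE_0$. The two evaluations induce the same map on $E$.
\end{proof}

\subsection{Inverting one element}

We call $x\in B$ an \emph{Ore element} if its powers form a left and right denominator set. Then $B[x^{-1}]$ is flat over $B$ on both sides, and its modules are the $B$-modules on which $x$ acts bijectively. A module is \emph{$x$-torsion} if each element is killed by a power of $x$. Let
$$C_B=\big(B\xrightarrow{\ x\cdot\ }B\big)$$
be the cone of left multiplication by $x$, and let $\Perf_xB$ be the thick subcategory of $\Perf B$ that it generates.

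The right orthogonal of $C_B$ in the derived category consists of the complexes on whose cohomology $x$ acts bijectively, so it is the derived category of $B[x^{-1}]$. By Neeman's localization theorem \cite[Theorem 2.1]{Ne}, the sequence $\Perf_xB\to\Perf B\to\Perf B[x^{-1}]$ is exact. For a $\kk$-algebra $B$ we obtain an exact triangle
\begin{equation}\label{loc}
E(\Perf_xB)\to E(B)\to E(B[x^{-1}])\to\Sigma E(\Perf_xB).
\end{equation}

\begin{prop}\label{devissage}
Let $W$ be a $\ZZ$-graded $\kk$-algebra and $x\in W_{-1}$ an Ore element that is not a zero divisor. Suppose that $W_j=xW_{j+1}$ for all $j<0$. Then $xW_1$ is an ideal of $W_0$, and there is an equivalence
$$E(W_0/xW_1)\simeq E(\Perf_xW).$$
It is natural in $E$ and for graded homomorphisms preserving $x$. On $KH_0$ it takes the class of the free module of rank one to $[C_W]$.
\end{prop}

\begin{proof}
The first claim follows from $W_0x\subseteq W_{-1}=xW_0$.

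The category $\Perf_xW$ is Morita equivalent to the dg algebra $\mcE=\End_W^\bullet(C_W)$. Give weight $-1$ to the generator of the source of $C_W$ and weight $0$ to the generator of the target. This makes $C_W$ a complex of graded modules and defines a weight grading $\mcE=\bigoplus_{j\in\ZZ}\mcE_j$.

The complex $C_W$ is a free resolution of $V=W/xW$, so $\mcE\to\Hom_W^\bullet(C_W,V)$ is a quasi-isomorphism. In weight $j$ the target is the complex
$$V_j\xrightarrow{\ \cdot x\ }V_{j-1},$$
placed in degrees $0$ and $1$. By hypothesis $V_j=0$ for $j<0$. Hence $\mcE_j$ is acyclic for $j<0$, and the cohomology of $\mcE_0$ is the algebra $\End_W(V)_0=W_0/xW_1$, in degree zero. In the diagram of dg algebras
$$W_0/xW_1\longleftarrow\tau_{\leq0}\mcE_0\longrightarrow\mcE_0\longrightarrow\bigoplus_{j\geq0}\mcE_j\longrightarrow\mcE$$
the third arrow is inverted by $E$, by Lemma \ref{graded}, and the other three are quasi-isomorphisms. The diagram is functorial in $(W,x)$ and its arrows are unital, which gives the last two assertions.
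\end{proof}

\begin{cor}\label{laurent}
For a $\kk$-algebra $B$ with an automorphism $\sigma$ there is an exact triangle
$$E(B)\to E(B)\to E(B[x^{\pm1};\sigma])\to\Sigma E(B),$$
natural in $E$ and in $(B,\sigma)$.
\end{cor}

\begin{proof}
Apply \eqref{loc} and Proposition \ref{devissage} to $W=B[x;\sigma]$, with $B$ in degree $0$ and $x$ in degree $-1$. By Lemma \ref{graded}, $E(W)\simeq E(B)$.
\end{proof}

\section{Generalized Weyl algebras}\label{gwa}

We need the following special case of Bavula's construction \cite{Ba}. Let $R$ be a commutative ring and $D$ a $\ZZ$-graded $R$-algebra. Let $y\in D$ be a central homogeneous unit of degree $n>0$, and let $\sigma$ be a graded $R$-automorphism of $D$ with $\sigma(y)=\lambda y$, where $\lambda\in R^\times$.

\begin{defn}
The algebra $W(D,\sigma,y)$ is obtained by adjoining to $D$ two elements $x$ and $\bar x$ subject to
\begin{equation}\label{relations}
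x\bar x=1+y,\qquad \bar xx=1+\lambda^{-1}y,\qquad xd=\sigma(d)x,\qquad \bar xd=\sigma^{-1}(d)\bar x\qquad(d\in D).
\end{equation}
\end{defn}

As a left or right $D$-module it is free on $1$, $x^r$ and $\bar x^r$ $(r\geq1)$. Induction on $r$ gives
\begin{equation}\label{pi}
x^r\bar x^r=\pi_r(y),\qquad\text{where }\ \pi_r(y)=\prod_{i=0}^{r-1}(1+\lambda^iy).
\end{equation}

\begin{lem}\label{weights}
The element $x$ is not a zero divisor in $W=W(D,\sigma,y)$. Grade $W$ by placing $D$, $x$ and $\bar x$ in degrees $0$, $-1$ and $1$. Then $W_j=xW_{j+1}$ for $j<0$, and $W_0/xW_1=D/(1+y)$.
\end{lem}

\begin{proof}
Multiplication by $1+\lambda^iy$ preserves the lowest homogeneous component of an element of $D$, so it is injective. All the claims now follow from \eqref{relations} and the basis above.
\end{proof}

\begin{lem}\label{gwaregular}
Suppose that $R=\kk$, that $n$ is invertible in $\kk$ and that $D$ is regular. Then $W(D,\sigma,y)$ and $D/(1+y)$ are regular.
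\end{lem}

\begin{proof}
For $D/(1+y)$ use Lemma \ref{descent}(2) with $z=-y$.

Let $\tau$ be the automorphism of $D[x;\sigma]$ that equals $\sigma^{-1}$ on $D$ and sends $x$ to $\lambda^{-1}x$. Let $\delta$ be the $\tau$-derivation with $\delta(D)=0$ and $\delta(x)=1-\lambda^{-1}$. It is well defined because it sends both $xd$ and $\sigma(d)x$ to $(1-\lambda^{-1})d$. The Ore extension $P=D[x;\sigma][\bar x;\tau,\delta]$ is regular, and in it
$$x\bar x-\lambda\bar xx=1-\lambda.$$
The element $\omega=x\bar x-1$ commutes with $D$ and satisfies $x\omega=\lambda\omega x$ and $\bar x\omega=\lambda^{-1}\omega\bar x$. The same is true of $y$, so $z=\omega y^{-1}$ is central in $P$.

Extend the given grading of $D$ to $P$ by placing $x$ and $\bar x$ in degree $0$. Then $z$ has degree $-n$, and
$$P[z^{-1}]/(z-1)=P/(\omega-y)=W(D,\sigma,y).$$
Lemma \ref{descent}(2), applied to $P[z^{-1}]$, finishes the proof.
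\end{proof}

\section{Quantum cluster algebras}\label{qca}

\subsection{Seeds and their specializations}

We write $v=q^{1/2}$ and $\ZZ_v=\ZZ[v^{\pm1}]$.

\begin{defn}
A \emph{seed} $\mathbf s$ consists of a lattice $L=\ZZ^m$ with basis $e_1,\dots,e_m$, a skew form $\Lambda:L\times L\to\ZZ$, a set $I\subseteq\{1,\dots,m\}$ of mutable indices, and vectors $b_j=\sum_ib_{ij}e_i$ for $j\in I$, such that
$$\Lambda(b_j,e_i)=d_j\delta_{ij}\qquad\text{with }d_j>0.$$
\end{defn}

This is a compatible pair in the sense of \cite{BZ}. The $b_j$ are linearly independent, and $d_ib_{ij}=-d_jb_{ji}$ for $i,j\in I$. The quiver $Q$ has vertex set $I$ and an arrow $i\to j$ when $b_{ij}>0$.

The quantum torus $T$ has a $\ZZ_v$-basis $X^a$ $(a\in L)$, with $X^aX^b=v^{\Lambda(a,b)}X^{a+b}$. Put $X_i=X^{e_i}$ and, for $j\in I$,
$$X_j'=X^{-e_j+[b_j]_+}+X^{-e_j+[-b_j]_+},$$
where $[\,\cdot\,]_+$ is the coordinatewise positive part. Let $U_j\subseteq T$ be the subalgebra generated by $X_j$, $X_j'$ and the $X_i^{\pm1}$ with $i\neq j$. The upper quantum cluster algebra is
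$$U=U(\mathbf s)=\bigcap_{j\in I}U_j,$$
with $U=T$ if $I$ is empty. By \cite[Theorem 5.1 and Proposition 5.9]{BZ}, $U$ is unchanged by mutation of the seed. It therefore contains the quantum cluster algebra $A=A(\mathbf s)$, which is generated by all cluster variables and by the frozen variables and their inverses.

Our induction produces central quotients, so we allow them from the start.

\begin{defn}
A \emph{specialized seed} over a commutative ring $R$ is a triple $(\mathbf s,Z,\chi)$, where $Z\subseteq L$ is a subgroup with $\Lambda(Z,L)=0$ and $\chi:\ZZ_v[Z]\to R$ is a ring homomorphism. Its \emph{index} $\nu$ is the order of the torsion subgroup of
$$L\big/\big(Z+\textstyle\sum_{j\in I}\ZZ b_j\big).$$
\end{defn}

Compatibility shows that the sum $Z+\sum\ZZ b_j$ is direct and that the mutable coordinates of the elements of $Z$ vanish. So the $X^z$ with $z\in Z$ are central monomials in the frozen variables, and they span a copy of the group ring $\ZZ_v[Z]$ in $U$. For any $\ZZ_v[Z]$-algebra $B$ we put
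$$B_\chi=B\otimes_{\ZZ_v[Z]}R.$$
When $Z=0$, $R=\kk$ and $\chi(v)=q^{1/2}$ we write $U_q$ and $A_q$. The notation $A_1$ refers to $\chi(v)=1$.

Mutation at $j$ fixes the $X^z$. It multiplies the matrix $(b_{ij})$ on both sides by invertible integer matrices, and the left factor fixes every vector with vanishing $j$-th coordinate \cite[Section 3]{BZ}. Hence mutation changes neither $U_\chi$ nor $\nu$.

\begin{lem}\label{torus}
If $I$ is empty, then $U_\chi$ is an iterated skew Laurent extension, by $\tilde R$-linear automorphisms, of a ring
$$\tilde R=R[z_1,\dots,z_l]/(z_1^{n_1}-c_1,\dots,z_l^{n_l}-c_l),\qquad c_i\in R^\times,\quad n_1\cdots n_l=\nu.$$
\end{lem}

\begin{proof}
Choose a basis $f_1,\dots,f_m$ of $L$ such that $n_1f_1,\dots,n_lf_l$ is a basis of $Z$. The elements $z_i=X^{f_i}$ with $i\leq l$ are central and generate $\tilde R$. Adjoin the remaining $X^{\pm f_i}$ one at a time.
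\end{proof}

\subsection{Freezing}

For $F\subseteq I$, let $\mathbf s^F$ be the seed with mutable set $I\setminus F$, and put $U^F=U(\mathbf s^F)$. The index of $(\mathbf s^F,Z,\chi)$ divides $\nu$. Indeed, the kernel of the map between the two quotients of $L$ is free, so this map is injective on torsion. The next lemma is a form of Muller's cluster localization \cite{Mu1, Mu2}.

\begin{lem}\label{freeze}
Let $w$ be a power of $v$ times $X^a$, where $a_j>0$ for $j\in F$ and $a_j=0$ for $j\in I\setminus F$. Then $w$ is an Ore element of $U_\chi$, and $U_\chi[w^{-1}]=U^F_\chi$.
\end{lem}

\begin{proof}
The algebra $U_j$ contains every $X^c$ with $c_j\geq0$. Thus $w\in U$, and $w$ is a unit of $U_j$ for $j\in I\setminus F$. If $f\in U^F$, then for large $r$ the elements $fw^r$ and $w^rf$ also lie in $U_j$ for all $j\in F$. Therefore
$$U^F=\bigcup_rUw^{-r}=\bigcup_rw^{-r}U.$$
So $U^F$ is the colimit of copies of $U$ under right multiplication by $w$, and also under left multiplication by $w$. Both descriptions survive tensoring with $R$. They say that $U^F_\chi$ is the right and left ring of fractions of $U_\chi$ at the powers of $w$.
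\end{proof}

\subsection{Extremal vertices}\label{extremal}

Fix a specialized seed and an extremal vertex $s$. Put $N=N(s)$ and $I'=I\setminus(N\cup\{s\})$. Choose $\beta=\pm b_s$ so that its mutable coordinates are nonnegative; they are then positive exactly on $N$. With the corresponding sign, define
$$x=X_s,\qquad y=v^{\mp d_s}X^\beta,\qquad \bar x=x^{-1}(1+y).$$
Up to a power of $v$ we have $X_s'=\bar xX^{[-\beta]_+}$, and $X^{[-\beta]_+}$ is a monomial in the frozen variables. Hence $x$, $\bar x$ and $y$ belong to $A$. We have $xy=\lambda yx$ with $\lambda=v^{\mp2d_s}$, and \eqref{pi} holds. By Lemma \ref{freeze},
$$U_\chi[x^{-1}]=U^s_\chi\qquad\text{and}\qquad U_\chi[y^{-1}]=U^N_\chi.$$

\begin{lem}\label{torsion}
The element $y$ acts bijectively on every $x$-torsion left or right module over $U_\chi$ or over $A$. In particular, a module that is both $x$-torsion and $y$-torsion is zero.
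\end{lem}

\begin{proof}
Let $M$ be a right module. The kernel of $x^r$ on $M$ is stable under $y$, and by \eqref{pi} it is killed by $\pi_r(y)$. Since $\pi_r$ has constant term $1$, the action of $y$ on this kernel is invertible. For left modules use $\bar x^rx^r=\pi_r(\lambda^{-r}y)$.
\end{proof}

Let $L'\subset L$ be spanned by the $e_i$ with $i\neq s$, and let $T'\subset T$ be the corresponding quantum torus. The vectors $\beta$ and $b_j$ $(j\in I')$ lie in $L'$, and $\Lambda(\beta,L')=0$. Let $\mathbf s'$ be the seed on $L'$ with mutable set $I'$ and vectors $b_j$. Its quiver is $Q-s-N$. We put
$$D=U(\mathbf s')\qquad\text{and}\qquad\bar D=D_\chi/(1+y).$$
Thus $y$ is a central unit of $D$, and $\bar D$ is the algebra of the specialized seed $(\mathbf s',Z\oplus\ZZ\beta,\chi')$, where $\chi'$ extends $\chi$ and sends $y$ to $-1$. The index $\nu'$ of this specialized seed equals that of $(\mathbf s^N,Z,\chi)$, so it divides $\nu$.

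Any homomorphism $\varphi:L'\to\ZZ$ that kills $Z$ and the $b_j$ with $j\in I'$ defines gradings of $T'$, $D$ and $D_\chi$, because the elements $X_j'$ with $j\in I'$ are then homogeneous. We use two such gradings.
\begin{itemize}
\item The first is given by $\psi=\Lambda(e_s,\cdot\,)$. Conjugation by $x$ is the automorphism $\sigma$ of $D$ that multiplies the elements of $\psi$-degree $i$ by $v^{2i}$.
\item In the torsion-free quotient of $L'/(Z+\sum_{j\in I'}\ZZ b_j)$, the class of $\beta$ is $n$ times a primitive vector, for some positive divisor $n$ of $\nu'$. The second grading is given by any $\varphi$ as above with $\varphi(\beta)=n$.
\end{itemize}
With the second grading, $(D_\chi,\sigma,y)$ satisfies the hypotheses at the start of Section \ref{gwa}, and $n$ divides $\nu$.

\begin{prop}\label{chart}
We have $U^{N\cup\{s\}}_\chi=D_\chi[x^{\pm1};\sigma]$ and $U^N_\chi\cong W(D_\chi,\sigma,y)$.
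\end{prop}

\begin{proof}
Both constructions commute with base change, so we work inside $T=\bigoplus_rx^rT'$. For $j\in I'$ we have $X_j'\in T'$, so $U_j=\bigoplus_rx^rU_j'$, where $U_j'\subseteq T'$ is the corresponding algebra for $\mathbf s'$. Intersecting over $I'$ gives $U^{N\cup\{s\}}=\bigoplus_rx^rD$.

Next, $\bar x^r=x^{-r}\pi_r(y)$, and so
$$U_s=\bigoplus_{r\geq0}x^rT'\ \oplus\ \bigoplus_{r>0}x^{-r}\pi_r(y)T'.$$
The element $\pi_r(y)$ acts injectively on the $\varphi$-graded $D$-module $T'/D$, since it preserves lowest components. Thus $\pi_r(y)T'\cap D=\pi_r(y)D$, and
$$U^N=U_s\cap U^{N\cup\{s\}}=\bigoplus_{r\geq0}x^rD\ \oplus\ \bigoplus_{r>0}\bar x^rD.$$
The relations \eqref{relations} hold in $T$. The resulting map $W(D,\sigma,y)\to U^N$ takes a $D$-basis to a $D$-basis.
\end{proof}

\subsection{Ring-theoretic properties}

The proofs below, and those of Section \ref{computations}, go by induction on $|I|$. When $I$ is not empty, we first mutate to a seed that has an extremal vertex $s$ as in Definition \ref{classes}, and then use the notation of Section \ref{extremal}.

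\begin{prop}\label{regular}
Let $(\mathbf s,Z,\chi)$ be a specialized seed over $\kk$ with sink-generated quiver, and suppose that $\nu$ is invertible in $\kk$. Then $U_\chi$ is regular. If $s$ is extremal and $Q-s$ is sink-generated, then $D_\chi$ and $\bar D$ are also regular.
\end{prop}

\begin{proof}
If $I$ is empty, the ring $\tilde R$ of Lemma \ref{torus} is a finite product of fields, so $U_\chi$ is regular.

Otherwise $U^s_\chi$ is regular by induction, and hence so is its localization $D_\chi[x^{\pm1};\sigma]$. By Lemma \ref{descent}(1), $D_\chi$ is regular. By Lemma \ref{gwaregular} and Proposition \ref{chart}, so are $U^N_\chi$ and $\bar D$.

An ascending chain of one-sided ideals of $U_\chi$ becomes stationary in both $U^s_\chi$ and $U^N_\chi$. From then on its successive quotients are $x$-torsion and $y$-torsion, so they vanish by Lemma \ref{torsion}. Thus $U_\chi$ is noetherian.

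Let $g$ bound the global dimensions of $U^s_\chi$ and $U^N_\chi$. As these rings are flat over $U_\chi$, their modules have flat dimension at most $g$ over $U_\chi$. For any $U_\chi$-module $M$, the kernel and cokernel of $M\to M\otimes_{U_\chi}U^s_\chi$ are $x$-torsion, so by Lemma \ref{torsion} they are $U^N_\chi$-modules. Hence $M$ has flat dimension at most $g$. For a noetherian ring this bounds the global dimension.
\end{proof}

The following proposition identifies the specializations. The equality $A=U$ goes back to \cite{Mu2} and \cite[Section 4]{LL2}; we include the short argument.

\begin{prop}\label{AU}
If $Q$ is sink-recurrent, then $A=U$, and $U_\chi\to T_\chi$ is injective for every $\chi$. In particular, $A_1$ is the classical cluster algebra over $\kk$.
\end{prop}

\begin{proof}
Both claims are clear if $I$ is empty. By induction, $U^s=A(\mathbf s^s)$ and $D=A(\mathbf s')$. By Proposition \ref{chart} we then have $U^N=A(\mathbf s^N)$. The cluster variables of $\mathbf s^s$ belong to $A$ and commute with $x$ up to powers of $v$. The same holds for $\mathbf s^N$ and $y$. It follows that the $A$-module $U/A$ is both $x$-torsion and $y$-torsion, so it is zero.

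For each $j\in I$, the algebra $U_j$ is the upper algebra of a seed with one mutable vertex, and it is unchanged by mutation at $j$. By Proposition \ref{chart} and Lemma \ref{weights}, $(U_j)_\chi$ embeds in the specialized tori of both seeds. So the kernel of $U_\chi\to T_\chi$ is unchanged by mutation. By induction this kernel vanishes in $U^s_\chi$, so it is $x$-torsion. Since $x$ is not a zero divisor in $U^N_\chi$, the kernel vanishes there too. It is therefore $y$-torsion, and hence zero.

Consequently $A_1$ is the subalgebra of the Laurent polynomial ring generated by the specializations of the generators of $A$. Quantum cluster variables specialize to the classical ones \cite[Lemma 3.3]{GLS}.
\end{proof}

For sink-recurrent $Q$ we put $\mathcal X=\Spec A_1$. It is of finite type over $\kk$. This follows by induction from Proposition \ref{chart}, since the open sets $x\neq0$ and $y\neq0$ cover it.

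\section{$K$-theoretic invariants of quantum cluster algebras}\label{computations}

\subsection{The exact triangle of an extremal vertex}

\begin{thm}\label{triangle}
Let $(\mathbf s,Z,\chi)$ be a specialized seed over a commutative $\kk$-algebra $R$, and let $s$ be an extremal vertex. There is an exact triangle
$$E(\bar D)\to E(U_\chi)\to E(U^s_\chi)\to\Sigma E(\bar D),$$
natural in $E$ and in $R$. On $KH_0$ the first map kills the class of the free module.
\end{thm}

\begin{proof}
Put $W=U^N_\chi=U_\chi[y^{-1}]$. The cohomology of $C_{U_\chi}$ is $x$-torsion, so $y$ acts bijectively on it by Lemma \ref{torsion}. As $W$ is flat over $U_\chi$, the map
$$C_{U_\chi}\to C_{U_\chi}\otimes_{U_\chi}W=C_W$$
is a quasi-isomorphism. So is the induced map
$$\End^\bullet_{U_\chi}(C_{U_\chi})\to\Hom^\bullet_{U_\chi}(C_{U_\chi},C_W)=\End^\bullet_W(C_W).$$
Hence $\Perf_xU_\chi\to\Perf_xW$ is an equivalence.

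By Lemma \ref{freeze}, $x$ is an Ore element of $W$. By Proposition \ref{chart} and Lemma \ref{weights}, the pair $(W,x)$ satisfies the hypotheses of Proposition \ref{devissage}, with $W_0/xW_1=\bar D$. Thus $E(\Perf_xU_\chi)\simeq E(\bar D)$, and \eqref{loc} becomes the required triangle. Every step is functorial in $R$. Finally, the free module is sent to $[C_{U_\chi}]=[U_\chi]-[U_\chi]=0$.
\end{proof}

\subsection{The case of really full rank}

\begin{thm}\label{serre}
Let $\mathbf s$ be a seed of really full rank with sink-generated quiver. For every field $\kk$ and every $q^{1/2}\in\kk^\times$, the group $K_0(U_q)$ is infinite cyclic, generated by $[U_q]$. Equivalently, every finitely generated projective $U_q$-module is stably free, of well-defined rank. If the quiver is sink-recurrent, the same holds for $A_q=U_q$.
\end{thm}

\begin{proof}
If $I$ is empty, this follows from Lemma \ref{torus} and \eqref{K0laurent}. Otherwise $U_q$, $U^s_q$, $D_q$ and $\bar D$ are regular by Proposition \ref{regular}, so Theorem \ref{triangle} gives an exact sequence
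\begin{equation}\label{K0seq}
K_0(\bar D)\to K_0(U_q)\to K_0(U^s_q)\to0.
\end{equation}
By induction, $K_0(U^s_q)$ is infinite cyclic on the free module. Hence the free module generates the $K_0$ of the localization $D_q[x^{\pm1};\sigma]$.

We claim that $\sigma$ acts trivially on $K_0(D_q)$. Consider the homomorphism $D_q\to D_q[t^{\pm1}]$ that multiplies the elements of $\psi$-degree $i$ by $t^i$. Its values at $t=1$ and $t=q$ are the identity and $\sigma$. The two evaluations agree on $K_0$, because both are inverse to the isomorphism $K_0(D_q)\to K_0(D_q[t^{\pm1}])$. This proves the claim. By \eqref{K0laurent}, the free module therefore generates $K_0(D_q)$.

Since $\nu=1$, the central unit $y$ has $\varphi$-degree $n=1$. So $D_q\cong\bar D[y^{\pm1}]$, and the free module generates $K_0(\bar D)$. By Theorem \ref{triangle} the first map in \eqref{K0seq} is zero, and $K_0(U_q)\cong K_0(U^s_q)$.
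\end{proof}

\subsection{Independence of the parameter}

\begin{thm}\label{main}
Let $\mathbf s$ be a seed with sink-recurrent quiver. Let $\kk$ be an algebraically closed field in which $\nu$ is invertible, and let $q^{1/2}\in\kk^\times$. Then
$$K_0(A_q)\cong K_0(\mathcal X)\qquad\text{and}\qquad K_i(A_q;\ZZ/n)\cong K_i(\mathcal X;\ZZ/n)$$
for all $i$ and all $n\geq1$. If $\kk=\CC$, the Chern character $\Ktop_i(A_q)\otimes\CC\to HP_i(A_q)$ is bijective, and
$$\Ktop_i(A_q)\cong KU^{-i}(\mathcal X(\CC)),\qquad HP_i(A_q)\cong\bigoplus_{j\in\ZZ}H^{i+2j}(\mathcal X(\CC);\CC).$$
\end{thm}

\begin{proof}
Let $R=\kk[v^{\QQ}]=\bigcup_r\kk[v^{\pm1/r}]$ be the group algebra of $\QQ$, and fix a $\kk$-algebra homomorphism $\rho:R\to\kk$. For an $R$-algebra $B$, let $F(B)$ be the homotopy fibre of
$$KH(B)\to KH(B\otimes_{R,\rho}\kk).$$
If $\kk=\CC$, define $F^{\mathrm{top}}(B)$ in the same way from $\Ktop$. Call $B$ \emph{rigid} if the homotopy groups of these fibres are rational vector spaces and $\pi_iF(B)=0$ for $i\leq0$. These conditions on spectra are preserved by finite sums, extensions and cofibres.

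\emph{Step 1: $R$ is rigid.} Since $\rho$ is a retraction of $\kk\to R$, the fibre $F(R)$ is equivalent to the cofibre of $KH(\kk)\to KH(R)$. By the fundamental theorem,
$$K_i(\kk[t^{\pm1}])=K_i(\kk)\oplus\{t\}\cdot K_{i-1}(\kk),$$
and $t\mapsto t^r$ multiplies the second summand by $r$. Passing to the colimit gives $\pi_iF(R)\cong K_{i-1}(\kk)\otimes\QQ$. Similarly, $t\mapsto t^r$ has degree $r$ on $\CC^\times$, so $\pi_iF^{\mathrm{top}}(R)\cong\pi_{i-1}KU\otimes\QQ$.

\emph{Step 2: tori are rigid.} By Corollary \ref{laurent}, a skew Laurent extension of a rigid algebra by an $R$-linear automorphism is rigid. Consider a specialized seed over $R$ with $I$ empty and with index invertible in $\kk$. The group $R^\times=\kk^\times\cdot v^{\QQ}$ is divisible, so each polynomial $z_i^{n_i}-c_i$ in Lemma \ref{torus} splits into linear factors over $R$. The differences of its roots are units. Thus $\tilde R$ is a finite product of copies of $R$, and $U_\chi$ is rigid.

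\emph{Step 3: the induction.} We show that $U_\chi$ is rigid for every specialized seed over $R$ with sink-recurrent quiver and index invertible in $\kk$. The algebras $U^s_\chi$ and $\bar D$ come from specialized seeds with the smaller sink-recurrent quivers $Q-s$ and $Q-s-N$, and their indices divide the given one. So they are rigid. The naturality in Theorem \ref{triangle} gives an exact triangle
$$F(\bar D)\to F(U_\chi)\to F(U^s_\chi)\to\Sigma F(\bar D),$$
and likewise for $F^{\mathrm{top}}$. Hence $U_\chi$ is rigid.

\emph{Step 4: comparison of two fibres.} Take $Z=0$ and $U_R=U\otimes_{\ZZ_v}R$. Since $\kk^\times$ is divisible, we can choose $\rho$ with $\rho(v)=q^{1/2}$, and also with $\rho(v)=1$. By Propositions \ref{AU} and \ref{regular}, the two specializations of $U_R$ are the regular rings $A_q$ and $A_1$. We obtain maps
$$K(A_q)\longleftarrow KH(U_R)\longrightarrow K(A_1)$$
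whose fibres are rational and have no homotopy in degrees $\leq0$. Both maps are therefore bijective on $\pi_0$ and are equivalences modulo every $n$. This proves the first assertion.

\emph{Step 5: the complex case.} Consider the following property of a complex algebra $B$: the groups $\Ktop_i(B)$ are finitely generated, and $\Ktop_i(B)\otimes\CC\to HP_i(B)$ is bijective for all $i$. It holds for $B=\CC$. The triangles of Corollary \ref{laurent} and Theorem \ref{triangle} are natural in $E$, so the arguments of Steps 2 and 3, carried out over $\CC$, show that it holds for $A_q$ and $A_1$.

By Step 3, the maps $\Ktop(A_q)\leftarrow\Ktop(U_R)\to\Ktop(A_1)$ are equivalences after completion at any prime $p$. By finite generation,
$$\Ktop_i(A_q)\otimes\ZZ_p\cong\Ktop_i(A_1)\otimes\ZZ_p\qquad\text{for all }p,$$
and therefore $\Ktop_i(A_q)\cong\Ktop_i(A_1)\cong KU^{-i}(\mathcal X(\CC))$. Tensoring with $\CC$ gives the formula for $HP_i(A_q)$.
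\end{proof}

\begin{rmk}\label{sharp}
The integral groups $K_i(A_q)$ do depend on $q$ for $i>0$, even when $I$ is empty. For the complex quantum torus with $X_1X_2=qX_2X_1$, the exact sequence of a skew Laurent extension gives $K_1\cong(\CC^\times/q^{\ZZ})\oplus\ZZ^2$. Its torsion subgroup is $\QQ/\ZZ$ when $q=1$, and $(\QQ/\ZZ)^2$ when $q$ is not a root of unity.
\end{rmk}

\begin{exs}
In the following examples $\kk=\CC$ and $q^{1/2}$ is any nonzero number.
\begin{enumerate}
\item Let $m=2$, $I=\{1\}$, $b_1=re_2$ with $r\geq1$, and $\Lambda(e_2,e_1)=1$. Then $\nu=r$, and $\mathcal X$ is the surface $x\bar x=1+z^r$, $z\neq0$. The divisor $x=0$ consists of $r$ disjoint affine lines, and its complement is a torus. The localization sequence gives $K_0(\mathcal X)\cong\ZZ^r$, so $K_0(A_q)\cong\ZZ^r$. Thus the hypothesis $\nu=1$ cannot be dropped from Theorem \ref{serre}.

\item The braid varieties of a simple algebraic group include its open Richardson varieties. They are cluster varieties whose seeds are sink-recurrent and of really full rank \cite{GLSBS, GLSB}; see also \cite{Hl}. Every exchange matrix of full rank admits a compatible form \cite{GSV}. For each such form, $A_q$ is regular, $K_0(A_q)=\ZZ$, and $HP_*(A_q)$ is the cohomology of the braid variety.

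\item The top-dimensional open positroid variety in $\mathrm{Gr}(k,n)$ is a special case of (2). For $0<k<n$ and $\gcd(k,n)=1$, its Poincar\'e polynomial is $(1+t)^{n-1}C_{k,n-k}(t^2,1)$, where $C_{k,n-k}$ is the rational $q,t$-Catalan number \cite{GL}. Hence
$$\dim HP_0(A_q)=\dim HP_1(A_q)=\frac{2^{n-2}}{n}\binom nk.$$

\item Let $S$ be a triangulable oriented surface whose marked points lie on the boundary, with at least two on each connected component. Its skein algebra, localized at the boundary arcs, is a quantum cluster algebra \cite{Mu2}. We check that its quiver is sink-recurrent.

In a component that is not a triangle, join two distinct boundary segments by a simple path. Choose the segments nonadjacent if the component is a disc, and choose the path nonseparating otherwise. Thicken the path to a quadrilateral having these segments as opposite sides, and let $s$ be a diagonal. In a triangulation containing $s$ and the sides of the quadrilateral, $s$ is extremal. Deleting a vertex amounts to cutting along its arc, and cutting along $s$, or along $s$ and its neighbours, leaves at least two marked points on every component. Induction on the number of arcs proves the claim.

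So Theorem \ref{main} applies: the group $K_0$ and the periodic cyclic homology of the localized skein algebra of $S$ are independent of $q$.
\end{enumerate}
\end{exs}

\end{document}
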